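\documentclass[3p,final,number]{elsarticle}
\usepackage{amsmath,amssymb,paralist}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eop}{\hfill$\Box$\par\bigskip}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\eop}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{frontmatter}
\title{Waiter-Client Games are Pspace-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{Waiter-Client game} with bias $q$, Waiter repeatedly offers $q+1$
unclaimed vertices of a hypergraph, Client keeps one of them, and Waiter tries
to make him collect an edge. We prove that deciding the winner is
Pspace-complete for every fixed $q\geq 1$. For $q=1$ this confirms a 2009
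conjecture of Csernenszky, M\'andity and Pluh\'ar. Even NP-hardness was open for
hypergraphs given by their lists of edges.

We also find, up to an additive constant, the edge size at which hardness
begins. On $n$ vertices, the problem is in P for edges of size at most
$\alpha(n)-O(1)$ and is Pspace-complete for edges of size at most
$\alpha(n)+60$, where $\alpha$ is the inverse of the Ackermann function $A$.
Finally, we show that when edges have size at most $k$, the number of rounds
that a winning Waiter may need is $A(k\pm O(1))$. For $q=1$ the best previous
lower bound was $2^k-1$. Our reduction is built on the forced offers and
don't-care values that Martin and Stacho used to analyse counting quantifiers.
\end{abstract}

\begin{keyword}
positional games\sep Waiter-Client\sep Picker-Chooser\sep counting
quantifiers\sep Pspace-complete\sep fixed-parameter tractability\sep Ackermann
function
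\end{keyword}
\end{frontmatter}

\section{Introduction}

A \emph{positional game} is played by two players who divide between them the
vertices of a hypergraph $H=(V,E)$. For most of the standard rules, deciding the
winner is known to be Pspace-complete even when the \emph{rank} of $H$, the
largest size of an edge, is a small constant. Schaefer \cite{Schaefer} proved
this for Maker-Breaker games, and rank $4$ is now known to suffice both for
these and for Maker-Maker games \cite{Galliot}. Rank $6$ suffices for
Avoider-Enforcer games \cite{GO} and for Client-Waiter games \cite{GOTT}.

The exception is the \emph{Waiter-Client game}, introduced by Beck \cite{Beck}
under the name Picker-Chooser. Fix a \emph{bias} $q\geq 1$. In each round,
Waiter (female) offers $q+1$ unclaimed vertices. Client (male) claims one of
them, and the others go to Waiter. Play ends when fewer than $q+1$ vertices are
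unclaimed. Waiter wins if Client claims all vertices of some edge, and otherwise
Client wins. We write $\WC(q)$ for the problem of deciding, given the lists $V$
and $E$, whether Waiter has a winning strategy. Beck's game is the case $q=1$,
where it makes no difference which of the two players is to collect the edge.

Csernenszky, M\'andity and Pluh\'ar \cite{CMP09} conjectured that $\WC(1)$ is
Pspace-complete (see also the account in \cite{GOTT}). Csernenszky, Martin and
Pluh\'ar \cite{CMP11} proved NP-hardness for succinctly described hypergraphs
with exponentially many edges. Gledel, Oijid, Tavenas and Thomass\'e \cite{GOTT}
pointed out that NP-hardness remains open when the edges are listed. They also
showed that, unlike for the other games, a reduction cannot be expected to have
constant rank.

\begin{theorem}{\rm\cite{GOTT}}\label{thm:known}
There is a computable function $f$ such that $\WC(1)$ is decidable in time
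$f(k)\cdot|H|^{O(1)}$ on hypergraphs $H$ of rank $k$.
\end{theorem}

Let $\tau_q(k)$ be the least number such that, whenever Waiter wins on a
hypergraph of rank at most $k$, she can win within $\tau_q(k)$ rounds. The proof
of Theorem~\ref{thm:known} shows that $\tau_1(k)$ is finite. Its authors draw
attention to the gap between their very large upper bound and the best known
lower bound, $2^k-1$.\medskip

In this paper we {\bf prove the conjecture}, for every bias, and we locate the
rank at which the problem becomes hard. Let $A$ be the Ackermann function and
$\alpha$ its inverse, as defined in section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $q\geq 1$, the problem $\WC(q)$ is Pspace-complete. Moreover, there is
a constant $c_q$ such that, on hypergraphs with $n$ vertices:
\begin{compactenum}[(i)]
\item $\WC(q)$ is in P for hypergraphs of rank at most $\alpha(n)-c_q$,
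\item $\WC(q)$ is Pspace-complete for uniform hypergraphs of rank at most
$\alpha(n)+60$.
\end{compactenum}
\end{theorem}

The same arguments {\bf determine the growth} of $\tau_q$.

\begin{theorem}\label{thm:rounds}
For every $q\geq1$ there is a constant $c_q$ such that
$A(k-60)\leq\tau_q(k)\leq A(k+c_q)$ for all $k>60$.
\end{theorem}

It also follows that an enormous dependence on $k$ in Theorem~\ref{thm:known}
cannot be avoided.

\begin{corollary}\label{cor:pr}
Unless P\,$=$\,Pspace, there is no primitive recursive function $f$ such that
$\WC(q)$ is decidable in time $f(k)\cdot|H|^{O(1)}$ on hypergraphs $H$ of rank
$k$.
\end{corollary}

Our starting point is the work of Martin and Stacho \cite{MS} on the counting
quantifier $\exists^{\geq j}$ over the clique $\mathbb{K}_{2j}$. In their game,
Prover offers half of the $2j$ colours for a variable and Adversary picks one.
We take two ideas from their analysis. The first, expressed by their forcing
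triples for $\mathbb{K}_4$, is that a local constraint can make Adversary's
earlier picks dictate Prover's next offer. The second, from their hardness proof
for $j\geq3$ (with a precursor in \cite{MMS}), is that Prover can still make an
existential choice, by offering her intended value together with
\emph{don't-care} values. We implement both ideas on \emph{blocks} of $2(q+1)$
vertices, which Waiter must offer half at a time. For $q=1$, a block behaves as
a variable quantified by $\exists^{\geq2}$ over the three perfect matchings of
$\mathbb{K}_4$, one of which is the don't-care value. We also draw on the
hardness proofs for Client-Waiter games. Blocks whose pairing encodes a truth
value appear in \cite{CMP11}, and parity constraints are used in \cite{GOTT} to
impose an order of play.

The obstacle particular to Waiter-Client games is that Waiter's goal is a
disjunction. Writing a conjunction of many constraints as a list of edges takes
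exponential space. Instead, we let Client \emph{point at} one constraint, using
further blocks, and only that constraint is checked. Forced offers prevent Waiter
from learning too early where he will point. The new blocks need constraints of
their own, which are checked in the same way. This recursion is the source of
the Ackermann function.

In section~\ref{sec:hard} we give the reduction, and in section~\ref{sec:alg} we
give the algorithm and the upper bound on the number of rounds. We deduce
Theorems~\ref{thm:main} and~\ref{thm:rounds} in section~\ref{sec:proofs}, and
Corollary~\ref{cor:pr} in section~\ref{sec:cor}. Section~\ref{sec:final} lists
some remaining questions.

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $q$ is fixed and $r=q+1\geq2$. Constants in $O(\cdot)$ may depend on
$q$, and $|H|$ is the length of the input $H$. We write $G^{(x)}$ for the
$x$-fold iterate of a function $G$.

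\begin{definition}
For integers $h,x\geq1$, let $A_1(x)=2x$ and $A_{h+1}(x)=A_h^{(x)}(1)$. Let
$A(h)=A_h(3)$, and let $\alpha(n)$ be the least $h\geq1$ with $A(h)\geq n$.
\end{definition}

The following facts are standard. The value $A_h(x)$ is increasing in $x$ and
non-decreasing in $h$. We have $A_2(x)=2^x$, $A_h(1)=2$, $A_h(2)=4$, and
\begin{equation}\label{eq:ack}
A_h(x+1)=A_{h-1}\big(A_h(x)\big),\qquad
A(h+1)=A_h(4)=A_{h-1}\big(A(h)\big)\qquad(h\geq2).
\end{equation}
Hence $A(h)\geq2^h$ for all $h$, and $A(h+1)\geq2^{A(h)}$ for $h\geq3$. The
function $A$ eventually exceeds every primitive recursive function.

\begin{lemma}\label{lem:isolated}
Adding or deleting vertices that lie in no edge does not change the winner.
\end{lemma}

\begin{proof}
Let $I$ be a set of such vertices. If Waiter wins without $I$, then she wins
with $I$ by ignoring it. Conversely, she can follow a winning strategy for the
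larger board on the smaller one. Whenever the strategy asks for an offer that
meets $I$, she skips that round and imagines that Client took a vertex of $I$.
Her remaining offers are available in the real game, and Client has the same
vertices outside $I$ in both games.
\end{proof}

A \emph{sunflower} with \emph{core} $K$ is a family of distinct sets, any two of
which intersect in $K$. The \emph{petal} of a member $S$ is $S\setminus K$.

\begin{lemma}{\rm\cite{ER}}\label{lem:sunflower}
For $t\geq1$, every family of more than $j!\,t^j$ sets of size $j$ contains a
sunflower with $t+1$ members.
\end{lemma}

\noindent The usual greedy proof finds such a sunflower in time polynomial in
the length of the family.

\section{Hardness of $\WC(q)$}\label{sec:hard}

\begin{theorem}\label{thm:hard}
$\WC(q)$ is Pspace-hard on uniform hypergraphs $(V,E)$ of rank at most
$\alpha(|V|)+60$.
\end{theorem}

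We reduce from the Pspace-complete problem \cite{SM} of evaluating a Boolean
sentence
\[
\Psi=\exists x_1\,\forall y_1\,\ldots\,\exists x_d\,\forall y_d\ \psi,
\]
where $\psi$ is a conjunction of clauses, each with one, two or three literals.
We allow $d=0$, in which case $\psi$ is the empty conjunction and $\Psi$ is true.

The vertex set will be a disjoint union of blocks of size $2r$. In this section
we let every game continue until all vertices are claimed, and we write $C$ for
Client's final set.

\subsection{Blocks}

A \emph{block} is a copy of $\{\pm1,\ldots,\pm r\}$. A \emph{split} of a block
is a partition into two halves of size $r$. Two splits are called \emph{legal}:
\[
\pi_0=\big\{\{1,2,\ldots,r\},\ \{-1,-2,\ldots,-r\}\big\},\qquad
\pi_1=\big\{\{-1,2,\ldots,r\},\ \{1,-2,\ldots,-r\}\big\}.
\]
To each two-element subset $S$ of a block, called a \emph{pair}, we attach four
bits:\smallskip
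\begin{compactitem}
\item for $c\in\{0,1\}$, $f_c(S)=1$ if and only if $S$ meets both halves of $\pi_c$,
\item $b(S)=1$ if and only if $S=\{i,-i\}$ for some $i$,
\item $\kappa(S)=1$ if and only if $1\in S$.
\end{compactitem}\smallskip
A pair with $b=1$ has $f_0=f_1=1$. These pairs are the don't-care values. We
also sort pairs into three \emph{types}. A pair is \emph{marked} if $\kappa=1$,
\emph{left} if $\kappa=b=0$, and \emph{right} if $\kappa=0$ and $b=1$.

An offer is \emph{pure} if it lies within one block, and \emph{mixed} otherwise.
A block is \emph{broken} once a mixed offer has met it. An unbroken block is
\emph{fresh}, \emph{open} or \emph{closed} if it has received zero, one or two
offers, respectively. The offer that opens a block, together with its
complement, is \emph{the split} of that block. In a closed block $B$, Client
owns one vertex from each half of the split. We write $f_c(B)$, $b(B)$ and
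$\kappa(B)$ for the bits of this pair.

Client can \emph{force} a value of a bit in an unbroken block if he can answer
the remaining offers in that block so that, provided the block is never broken,
the bit ends with that value. In a closed block, he can force just the actual
value. He \emph{controls} the bit if he can force $0$ and can also force $1$.

\begin{lemma}\label{lem:block}\mbox{}
\begin{compactenum}[(i)]
\item In any unbroken block, and for any one of the four bits, Client can force
some value.
\item In a fresh block, Client controls $\kappa$.
\item In an open block with split $\pi$, Client controls $f_c$ if
$\pi\neq\pi_c$, and he controls $b$ if $\pi$ is legal.
\item If Waiter opens a block with a legal split and never breaks it, then
Client can answer its two offers so as to obtain a pair of any type he wishes.
\end{compactenum}
\end{lemma}

\begin{proof}
While the vertex $1$ is unclaimed, Client can decide to take it or to refuse it.
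Once it is claimed, $\kappa$ is determined. This proves (ii), and (i) for
$\kappa$.

Consider an open block $B$ with split $\pi$. Let $u$ be Client's vertex and let
$Q$ be the unclaimed half. Since $|Q|\geq2$, he can avoid $-u$ and so force
$b=0$. Let $P_c$ be the half of $\pi_c$ that contains $u$. Since $|Q|=|P_c|$ and
$u\notin Q$, some vertex of $Q$ lies outside $P_c$. So he can force $f_c=1$.
Both arguments work for every $\pi$ and $u$, and hence also apply to a fresh
block. This proves (i).

If $\pi\neq\pi_c$, then $P_c\neq B\setminus Q$. So $P_c$ meets $Q$, and Client
can force $f_c=0$. If $\pi$ is legal, then $-u\in Q$, and he can force $b=1$.
This proves (iii).

For (iv), Client can obtain any pair that meets both halves of the split. For a
legal split, these include the marked pair $\{1,-1\}$, the right pair
$\{2,-2\}$, and one of the left pairs $\{-1,2\}$, $\{-1,-2\}$.
\end{proof}

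\subsection{Definitions}

The board is a sequence of blocks $B_1,\ldots,B_N$, where $N\geq4d$. For
$1\leq i\leq d$, the block $B_{4i-3}$ is \emph{free}. All other blocks are
\emph{locked}. The blocks $B_{4i-2}$, $B_{4i-1}$, $B_{4i}$ are the
\emph{readers} of $B_{4i-3}$. Their \emph{side bits} are
\[
\kappa(B_{4i-3}),\qquad f_0(B_{4i-3}),\qquad f_1(B_{4i-3}),
\]
respectively. No other block has a side bit. The \emph{predecessor} of a locked
block is the nearest earlier locked block, if there is one.

\begin{definition}
Let $B_j$ be a locked block. Let $g_j$ be the sum modulo $2$ of its side bit and
of the bit $b$ of its predecessor, where a missing term counts as $0$. The
\underline{\em lock} of $B_j$ is the condition $f_{g_j}(B_j)=1$.
\end{definition}

Thus Waiter is expected to use the split $\pi_{g_j}$ in $B_j$, and she learns
$g_j$ only from Client's earlier answers. The lock of $B_j$ and the lock of its
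predecessor involve only blocks with indices between $j-5$ and $j$.

A \emph{test} is a family of sets of vertices. A set \emph{satisfies} a test if
it contains one of its members. Given some blocks and a condition on their
pairs, we form a test whose members are all unions of pairs, one from each of
the blocks, that obey the condition. If $C$ has exactly two vertices in each of
the blocks, then it satisfies this test precisely when the condition holds. If
$C$ has at most one vertex in one of the blocks, then it does not satisfy the
test. We use two kinds of such tests, and call them \emph{basic}.\smallskip

\begin{compactitem}
\item The \emph{window} $W_j$ is formed on the blocks $B_i$ with
$\max\{1,j-5\}\leq i\leq j$. Its condition is that all locks involving only
these blocks hold.\smallskip
\item The \emph{clause test} of a clause of $\psi$ is formed on at most three
blocks. Its condition is the clause itself, where a literal ``$x_i=c$'' is read
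as $f_c(B_{4i-3})=1$, and a literal ``$y_i=c$'' is read as $b(B_{4i})=c$.
\end{compactitem}\smallskip

\noindent A basic test has rank at most $12$ and has $O(1)$ members.

We start with $N_0\geq\max\{1,4d\}$ blocks, and with a \emph{pool} that consists
of their windows and of all clause tests. We then apply the following two rules.
\smallskip

\begin{compactdesc}
\item[(Join)] Replace two tests $T,T'$ in the pool by the test
$\{e\cup e':e\in T,\ e'\in T'\}$.\smallskip
\item[(Select)] Remove tests $T_1,\ldots,T_m$ from the pool, where $m\geq1$.
Append $m$ new locked blocks $D_1,\ldots,D_m$, called a \emph{selector}, to the
end of the sequence, and add their $m$ windows to the pool. Let $v_i$ be the
vertex $1$ of $D_i$. Also add to the pool the test $T$ whose members are
\begin{compactenum}[(a)]
\item the sets $e\cup\{v_i\}$, for $1\leq i\leq m$ and $e\in T_i$,
\item the right pairs of $D_1$ and the left pairs of $D_m$,
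\item the unions of a left pair of $D_i$ and a right pair of $D_{i+1}$, for
$1\leq i<m$.
\end{compactenum}
\end{compactdesc}\smallskip

A set satisfies the join of two tests if and only if it satisfies both of them.
We say that $C$ \emph{points at} $T_i$ if it meets $D_i$ in a marked pair, each
earlier block of the selector in a left pair, and each later one in a right
pair.

\begin{lemma}\label{lem:select}
Let $T$ be obtained from $T_1,\ldots,T_m$ by (Select), and let $C$ have exactly
two vertices in each block of the selector.
\begin{compactenum}[(i)]
\item If $C$ satisfies all of $T_1,\ldots,T_m$, then $C$ satisfies $T$.
\item If $C$ points at $T_i$ and does not satisfy $T_i$, then $C$ does not
satisfy $T$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (i), if one of the pairs is marked, then $C$ contains a set of form (a).
Otherwise the sequence of pairs begins with a right pair, or ends with a left
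pair, or has a left pair immediately followed by a right pair. So $C$ contains a
set of form (b) or (c). For (ii), $C$ contains no set of form (b) or (c). Among
$v_1,\ldots,v_m$ it contains only $v_i$, so it contains no set of form (a)
either.
\end{proof}

\begin{definition}
Suppose that, after some applications of the two rules, the sequence is
$B_1,\ldots,B_N$ and the pool consists of a single test $E$. Then
$H=(B_1\cup\cdots\cup B_N,\,E)$ is a \underline{\em realization} of $\Psi$.
\end{definition}

The construction of a realization is described by a tree with root $E$. Its
leaves are the clause tests and the windows $W_1,\ldots,W_N$. The children of
any other test are the tests it replaced. A selector is \emph{above} a leaf if
it was used to form an ancestor of that leaf. The window $W_j$ enters the pool
only when $B_j$ exists, and new blocks are always appended at the end. Hence
\begin{equation}\tag{$\star$}
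\text{every block of a selector has index greater than $4d$, and greater than
$j$ if the selector is above $W_j$.}
\end{equation}

\subsection{Characterization}

\begin{theorem}\label{thm:char}
Let $H$ be a realization of $\Psi$ with $N$ blocks. Then the following are
equivalent.
\begin{compactenum}[(I)]
\item $\Psi$ is true.
\item Waiter has a winning strategy on $H$.
\end{compactenum}
Moreover, Client can always avoid claiming an edge during the first $2N-2$
rounds.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:char}}

{\bf (I)$\Rightarrow$(II):} Waiter treats the blocks in order, spending two
rounds on each. She interprets $b(B_{4i})$ as the value of $y_i$. On reaching
the free block $B_{4i-3}$, she knows $y_1,\ldots,y_{i-1}$. She chooses $x_i$ by
a strategy that witnesses $\Psi$, and offers the two halves of $\pi_{x_i}$. This
gives $f_{x_i}(B_{4i-3})=1$. On reaching a locked block $B_j$, she knows $g_j$,
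and offers the two halves of $\pi_{g_j}$.

At the end, $C$ has two vertices in every block, and it satisfies all windows
and all clause tests. By Lemma~\ref{lem:select}(i) and induction, it satisfies
every test in the tree. So $C$ contains an edge of $H$.\medskip

For the rest of the theorem, we list the offers that Client will punish. The
\emph{index} of an offer is the largest $j$ such that the offer meets $B_j$. An
offer of index $j$ is a \emph{foul} if one of the following holds.\smallskip

\begin{compactenum}[(F1)]
\item It is mixed.
\item It opens the locked block $B_j$ with an illegal split.
\item It opens the locked block $B_j$, which has a predecessor that is not
closed.
\item It opens the locked block $B_j$, which has a side bit that Client
controls.
\end{compactenum}

\begin{lemma}\label{lem:order}
Suppose that so far there has been no foul of index at least $j$. Suppose that
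some offer has met a locked block $B_i$, where $i>j$, and where $i\geq j+3$ if
$B_j$ is free. Then $B_j$ is closed.
\end{lemma}

\begin{proof}
By (F1), no block of index at least $j$ is broken. So $B_i$ has been opened.
Applying (F3) repeatedly, we see that every locked block with index in
$\{j,\ldots,i-1\}$ is closed. This proves the claim if $B_j$ is locked.

If $B_j$ is free, then its three readers have been opened, and by (F3) they were
opened in order. When the first was opened, $B_j$ was not fresh, by (F4) and
Lemma~\ref{lem:block}(ii). So it already had a split $\pi$. Choose $c$ with
$\pi\neq\pi_c$. When the reader with side bit $f_c(B_j)$ was opened, $B_j$ was
not open, by (F4) and Lemma~\ref{lem:block}(iii). Thus it was closed.
\end{proof}

\begin{lemma}\label{lem:punish}
Suppose that the current offer is a foul of index $j$. From this round on,
Client can answer the pure offers in the blocks of $W_j$ so that, at the end of
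the game, one of these blocks is broken or the condition of $W_j$ fails.
\end{lemma}

\begin{proof}
We need only consider games in which no block of $W_j$ is ever broken. In
particular, the offer is pure and opens the locked block $B_j$. Client answers
it arbitrarily. It suffices to violate the lock of $B_j$ or that of its
predecessor. We first note the following, for either of these two blocks $B_i$.
\smallskip

\noindent$(+)$~{\em If $B_i$ is open with an illegal split, then Client can
violate its lock.}\smallskip

\noindent Indeed, by Lemma~\ref{lem:block}(i) he can force some value for each
term of $g_i$. This fixes $g_i$ in advance, and by Lemma~\ref{lem:block}(iii) he
can force $f_{g_i}(B_i)=0$. These plans concern different blocks, so they do not
conflict.\smallskip

\noindent{\bf Case 1:} Suppose that (F2) holds. Then Client applies $(+)$ to
$B_j$.\smallskip

In the remaining cases the split of $B_j$ is $\pi_c$ for some $c$. Client forces
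$f_{1-c}(B_j)=0$ by Lemma~\ref{lem:block}(iii). The lock of $B_j$ will then fail
if he can make $g_j=1-c$.\smallskip

\noindent{\bf Case 2:} Suppose that (F4) holds. Client forces some value of $b$
in the predecessor, if there is one. He then forces the value of the side bit
that gives $g_j=1-c$.\smallskip

\noindent{\bf Case 3:} Suppose that (F3) holds. Client forces some value of the
side bit, if there is one. The predecessor is open now or will be opened later,
in which case he answers that offer arbitrarily. If its split is legal, then he
controls its bit $b$ by Lemma~\ref{lem:block}(iii), and he forces the value that
gives $g_j=1-c$. If its split is illegal, then he abandons his earlier plans and
applies $(+)$ to the predecessor.
\end{proof}

We now describe Client's strategy. He keeps a \emph{target}, which is a leaf of
the tree, and an integer $\ell$. Initially there is no target and $\ell=0$.
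\smallskip

\begin{compactenum}[(S1)]
\item From a mixed offer, he always takes a vertex in the earliest block that
the offer meets.\smallskip

\item If an offer is a foul of index $j>\ell$, then before answering he sets
$\ell=j$ and makes $W_j$ his target. For as long as it remains his target, he
follows Lemma~\ref{lem:punish}.\smallskip

\item If $\Psi$ is false, then for as long as he has no target he plays as
follows. When Waiter closes a free block $B_{4i-3}$, he obtains
$f_c(B_{4i-3})=0$ for some $c$, and records $x_i=1-c$. When Waiter closes
$B_{4i}$, where $i\leq d$, he chooses $y_i$ by a strategy that refutes $\Psi$,
and obtains $b(B_{4i})=y_i$. Once $B_{4d}$ is closed, the recorded values
falsify some clause. He makes its test his target and sets $\ell=4d$.\smallskip

\item In each selector above his current target, he uses
Lemma~\ref{lem:block}(iv) to point at the child that lies on the path to the
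target.
\end{compactenum}\smallskip

\noindent All other offers are answered arbitrarily.

We check that these instructions can be followed. At all times, $\ell$ is at
least the index of every foul so far. In particular, there has been no foul
while (S3) is in use. Thus, when $B_{4i}$ is about to be closed, its split is
legal, and all earlier blocks are closed by Lemma~\ref{lem:order}. So
$x_1,y_1,\ldots,x_i$ are known. Both kinds of answer in (S3) are available by
Lemma~\ref{lem:block}(iii).

For (S4), consider the round in which a target is adopted, and let $\ell$ have
its new value. The offer of this round has index $\ell$. Before it, $B_\ell$ was
not closed and there was no foul of index at least $\ell$. By $(\star)$, the
blocks of the selectors above the target have indices greater than both $\ell$
and $4d$. Lemma~\ref{lem:order} therefore shows that they are all fresh. As long
as the target does not change, there is no foul of index greater than $\ell$. So
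these blocks stay unbroken and are opened with legal splits, and (S4) can be
followed. Finally, (S2) and (S4) do not conflict, because (S2) concerns only
blocks of index at most $\ell$.

\begin{lemma}\label{lem:client}
If Client follows this strategy and at some point has a target, then he wins.
\end{lemma}

\begin{proof}
Let $T$ be his last target and let $\ell$ have its final value. No foul in the
game has index greater than $\ell$. We first show that $C$ does not satisfy $T$.
\smallskip

\noindent{\bf Case 1:} $T$ is a clause test. Its blocks are closed. For each
literal ``$x_i=c$'' of the clause, Client recorded $x_i=1-c$, and so
$f_c(B_{4i-3})=0$. For each literal ``$y_i=c$'', we have $b(B_{4i})\neq c$. So
the condition of $T$ fails.\smallskip

\noindent{\bf Case 2:} $T=W_\ell$, and none of its blocks is broken at the end.
Then all its blocks are closed, and its condition fails by
Lemma~\ref{lem:punish}.\smallskip

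\noindent{\bf Case 3:} $T=W_\ell$, and one of its blocks is broken at the end.
Let $B$ be the broken block of largest index on the whole board. This index is
at most $\ell$, and the blocks of $W_\ell$ are consecutive and end at $B_\ell$.
So $B$ is a block of $W_\ell$. By the choice of $B$, every mixed offer that met
$B$ also met an earlier block. By (S1), Client took vertices of $B$ only from
pure offers. Since a mixed offer used at least one of the $2r$ vertices of $B$,
there was at most one pure offer in $B$. Thus $|C\cap B|\leq1$, and $C$ does not
satisfy $T$.\smallskip

By (S4), in every selector above $T$, the set $C$ points at the child on the
path to $T$. By Lemma~\ref{lem:select}(ii) and the definition of (Join), $C$
satisfies no ancestor of $T$. In particular, it contains no edge of $H$.
\end{proof}

{\bf (II)$\Rightarrow$(I):} Suppose that $\Psi$ is false. If Waiter ever commits
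a foul, then Client has a target from then on. If she does not, then $B_{4d}$ is
eventually closed and he gets a target by (S3). In both cases he wins by
Lemma~\ref{lem:client}.\medskip

It remains to prove the last assertion. By $(\star)$, no selector is above
$W_N$. So every edge of $H$ contains a member of $W_N$, and hence meets $B_N$.
Let Client follow his strategy. If he ever claims an edge, then by
Lemma~\ref{lem:client} the game has no foul. By Lemma~\ref{lem:order}, the
blocks $B_1,\ldots,B_{N-1}$ are then closed before the first offer in $B_N$.
This takes $2N-2$ rounds.\eop

\subsection{Realizations of small rank}

We still have to show that the pool can be reduced to a single test of small
rank. The rule (Join) makes the pool smaller, but it adds the ranks. The rule
(Select) raises the rank only by one, but it makes the pool larger. Its benefit
is that it exchanges $m$ arbitrary tests for one such test and $m$ basic ones.
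The following recursion has a shape familiar from other inverse Ackermann
bounds, such as that of \cite{Yao}.

\begin{lemma}\label{lem:compress}
Let $h\geq1$, and let $\cS$ consist of $m\geq1$ basic tests in the pool. The two
rules can replace $\cS$, together with all windows created along the way, by
$\rho_h(m)$ tests of rank at most $h+23$, where
\begin{compactenum}[(i)]
\item $\rho_h(m)\leq\lceil m/2\rceil$,
\item $\rho_h(m)\leq x$ whenever $x\geq1$ and $m\leq A_h(x)$,
\item at most $(2^h-2)(m-1)$ blocks are appended, and (Join) is applied only to
basic tests.
\end{compactenum}
\end{lemma}

\begin{proof}
We use induction on $h$, and for fixed $h$ on $m$. If $h=1$ or $m\leq2$, we join
the tests in pairs, leaving one alone if $m$ is odd. This gives
$\lceil m/2\rceil$ tests of rank at most $24$, and (i)--(iii) hold.

Let $h\geq2$ and $m\geq3$. We proceed in three steps.
\begin{compactenum}[(1)]
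\item Apply the lemma with $h-1$ to $\cS$. This gives $p=\rho_{h-1}(m)$ tests of
rank at most $h+22$, where $p\leq\lceil m/2\rceil<m$.
\item Apply (Select) to these tests. This gives one test of rank at most $h+23$,
and $p$ windows.
\item Apply the lemma with $h$ to these $p$ windows.
\end{compactenum}
Thus $\rho_h(m)=1+\rho_h(p)$. For (i), put $u=\lceil m/2\rceil\geq2$. Then
$\rho_h(m)\leq1+\lceil u/2\rceil\leq u$.

For (ii), suppose that $m\leq A_h(x)$. Then $x\geq2$, since $A_h(1)=2$. By
\eqref{eq:ack}, we have $m\leq A_{h-1}(A_h(x-1))$. By induction,
$p\leq A_h(x-1)$, and so $\rho_h(p)\leq x-1$.

For (iii), we use $p\leq m-1$ and $p-1\leq(m-1)/2$. The number of appended
blocks is at most
\[
(2^{h-1}-2)(m-1)+p+(2^h-2)(p-1)\leq
\big(2^{h-1}-2+1+2^{h-1}-1\big)(m-1)=(2^h-2)(m-1).
\]
This completes the induction.
\end{proof}

\begin{lemma}\label{lem:realize}
Suppose that the initial pool has $m\leq A(h)$ tests. Then $\Psi$ has a
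realization of rank at most $h+60$ with $O(2^hm)$ vertices and edges. It can be
constructed in time polynomial in $2^hm$.
\end{lemma}

\begin{proof}
Since $A(h)=A_h(3)$, Lemma~\ref{lem:compress} reduces the pool to at most three
tests of rank at most $h+23$. We apply (Select) to them, and join the resulting
test with the at most three new windows. One test remains, and its rank is at
most $h+24+3\cdot12=h+60$.

There are $O(2^hm)$ blocks and basic tests in all. Before the last three or
fewer joins, each (Join) produces a test with $O(1)$ members. Each (Select)
increases the total number of members in the pool by $O(1)$ for each block it
appends. So this total is $O(2^hm)$. The last joins multiply it by a constant.
Every step takes time polynomial in these quantities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

By adding unused variables, we may assume that $d\geq1$ and that $\psi$ has at
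most $4d$ clauses. Start with $N_0=4d$ blocks. The initial pool has $m$ tests,
where $4\leq m\leq8d$. Let $h=\alpha(m)$. Since $A(i)\geq2^i$ for all $i$, we
have $2^h\leq2m$. So Lemma~\ref{lem:realize} gives, in polynomial time, a
realization $H$ of rank at most $k=\alpha(m)+60$. It has at least $16d\geq m$
vertices. By Theorem~\ref{thm:char}, Waiter wins on $H$ if and only if $\Psi$ is
true.

To make $H$ uniform, add $k$ disjoint sets $U_1,\ldots,U_k$ of $r$ new vertices
each. Replace every edge $e$ by all the sets $e\cup\{u_1,\ldots,u_{k-|e|}\}$
with $u_i\in U_i$. This multiplies the number of edges by at most $r^k$, which
is polynomial in $m$. If Waiter wins on $H$, then she wins on the new hypergraph
by first offering $U_1,\ldots,U_k$. The converse follows from
Lemma~\ref{lem:isolated}, because every new edge contains an old one. The new
hypergraph $(V,E)$ is $k$-uniform, and $k\leq\alpha(|V|)+60$.\eop

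\section{Algorithm for $\WC(q)$}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a constant $c$, depending only on $q$, such that for all $k\geq1$:
\begin{compactenum}[(i)]
\item $\tau_q(k)\leq A(k+c)$,
\item $\WC(q)$ is decidable in time $\big(|H|+A(k+c)\big)^{O(1)}$ on hypergraphs
$H$ of rank at most $k$.
\end{compactenum}
\end{theorem}

The plan is to replace large sunflowers by their cores, and to raise the meaning
of ``large'' until a fixed point is reached. This plan is due to \cite{GOTT},
for $q=1$. We give a version for every bias, in which the fixed point is reached
early enough to match the bound of section~\ref{sec:hard}.

\subsection{Definitions}

Let $H=(V,E)$ have rank at most $k$, and let $t\geq1$ be an integer.

\begin{definition}
A set $S\subseteq V$ with $|S|\leq k$ is \underline{\em $t$-good} if, for every
$U\subseteq V$ with $|U|\leq t$, there is an edge $e$ with $e\cap U\subseteq S$.
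Let $M_t$ be the family of inclusion-minimal $t$-good sets, and let $V_t$ be
their union. Let $\mu_j(t)$ be the number of sets of size $j$ in $M_t$.
\end{definition}

Every edge is $t$-good. If $t'\geq t$, then every $t'$-good set is $t$-good.

\begin{lemma}\label{lem:small}
We have $\mu_j(t)\leq j!\,t^j$ for $0\leq j\leq k$, and $|V_t|\leq(k+1)!\,t^k$.
\end{lemma}

\begin{proof}
If $\mu_j(t)>j!\,t^j$, then by Lemma~\ref{lem:sunflower} the family $M_t$
contains a sunflower of $t+1$ sets of size $j$. Its core $K$ is a proper subset
of each of them. Let $|U|\leq t$. The petal of some member $S$ misses $U$, and
there is an edge $e$ with $e\cap U\subseteq S\cap U\subseteq K$. So $K$ is
$t$-good, contrary to minimality. The second bound follows from
$\sum_{j\leq k}j\cdot j!<(k+1)!$.
\end{proof}

Put $t_0=4(k+r)^2$. For $t\geq t_0$ we have $(k+1)!\leq(t/2)^k$ and
$kr^k\leq t^k$, while $2k\leq\sqrt t$ and $\log_2t\leq\sqrt t$. Therefore
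\begin{equation}\label{eq:size}
(k+1)!\,t^k+kr^k\leq t^{2k}\leq2^t\qquad(t\geq t_0).
\end{equation}
We call $t$ \emph{stable} if $t\geq t_0$ and $M_t=M_{2^t}$.

\subsection{Characterization}

\begin{theorem}\label{thm:stable}
Let $t$ be stable. Then the following are equivalent.
\begin{compactenum}[(I)]
\item Waiter wins on $H$.
\item Waiter wins on $(V_t,M_t)$.
\item Waiter wins on $H$ within $2^t$ rounds.
\end{compactenum}
\end{theorem}

\noindent If $\emptyset\in M_t$, then (II) holds before any round is played.
\medskip

\begin{proof}
(III)$\Rightarrow$(I) is trivial. For (I)$\Rightarrow$(II), every edge of $H$
contains a member of $M_t$. So Waiter wins on $(V,M_t)$, and
Lemma~\ref{lem:isolated} applies.

For (II)$\Rightarrow$(III), Waiter first plays inside $V_t$ until Client owns
some $S\in M_t$. As $t$ is stable, $S$ is $2^t$-good. By Lemma~\ref{lem:small}
and \eqref{eq:size}, she can choose edges $e_1,\ldots,e_{r^k}$, one after
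another, such that
\[
e_i\cap\big(V_t\cup e_1\cup\cdots\cup e_{i-1}\big)\subseteq S.
\]
The sets $e_i\setminus S$ are pairwise disjoint. They also avoid $V_t$, so their
vertices are unclaimed. It suffices to make Client claim one of these sets.

Call such a set \emph{alive} if Waiter owns none of its vertices. Until Client
owns one of the sets, she repeats the following phase. She divides the alive
sets into groups of $r$, and for each group she offers one unclaimed vertex from
each of its sets. After $i$ phases, $r^{k-i}$ sets are alive and Client owns $i$
vertices of each. So she wins after at most $k$ phases. The total number of
rounds is at most $|V_t|+r^k\leq2^t$.
\end{proof}

Next we bound the least stable number. The argument is a standard way of
bounding a lexicographically decreasing sequence whose growth is controlled
(compare \cite{FFSS}).

\begin{lemma}\label{lem:fixpoint}
There is a stable $t$ with $t\leq A_{k+3}^{(3)}(t_0)$.
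\end{lemma}

\begin{proof}
For $0\leq i\leq k+1$, let $w_i(t)=\big(\mu_0(t),\ldots,\mu_{k-i}(t)\big)$. We
compare these vectors lexicographically, with $\mu_0$ most significant. We prove
the following by induction on $i$.\smallskip

\noindent$(\triangle)$~{\em For every $t\geq t_0$, there is $t'$ with
$t\leq t'\leq A_{i+2}^{(3)}(t)$ such that $t'$ is stable or $w_i(t')<w_i(t)$.}
\smallskip

\noindent The lemma is the case $i=k+1$, since $w_{k+1}$ is the empty vector.

Let $i=0$. If $t$ is stable, take $t'=t$. Otherwise take $t'=2^t$, and let $j$
be the least size of a set that lies in just one of $M_t$ and $M_{t'}$. Any
$S\in M_{t'}\setminus M_t$ is $t$-good, and so properly contains a member of
$M_t$. That member is not in $M_{t'}$, by the minimality of $S$. Hence $|S|>j$.
It follows that $\mu_j(t')<\mu_j(t)$, while the earlier coordinates agree. So
$w_0(t')<w_0(t)$.

Now assume $(\triangle)$ for some $i\leq k$. Starting from $t$, apply it
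repeatedly until a stable number is reached or $w_{i+1}$ decreases. Every
application but the last leaves $w_{i+1}$ unchanged and decreases $\mu_{k-i}$.
By Lemma~\ref{lem:small} and \eqref{eq:size}, we have $\mu_{k-i}(t)<2^t$. So
there are at most $2^t$ applications. Since $t\leq A_{i+2}^{(t)}(1)$, the number
$t'$ at which we stop satisfies
\[
t'\leq A_{i+2}^{(3\cdot2^t)}(t)\leq A_{i+3}\big(3\cdot2^t+t\big)
\leq A_{i+3}\big(2^{2^t}\big)\leq A_{i+3}^{(3)}(t).
\]
This proves $(\triangle)$ for $i+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

Choose an integer $a\geq5$, depending only on $q$, such that
$t_0+4\leq2^{k+a}$ for all $k\geq1$. Put $L=A(k+a+1)$. Let $t$ be the stable
number from Lemma~\ref{lem:fixpoint}. By \eqref{eq:ack},
\[
2^t\leq A_{k+3}^{(4)}(t_0)\leq A_{k+4}(t_0+4)\leq A_{k+a-1}\big(A(k+a)\big)=L.
\]
Theorem~\ref{thm:stable} now gives $\tau_q(k)\leq L$.

The algorithm is as follows. While there are more than $j!\,(L+1)^j$ edges of
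some size $j$, find a sunflower of $L+2$ edges and delete one edge $e$ of it.
Such a deletion does not change the $s$-good sets for any $s\leq L$. Indeed, if
$|U|\leq L$, then one of the other $L+1$ edges $e'$ of the sunflower has a petal
that misses $U$, and so $e'\cap U\subseteq e\cap U$. Hence the resulting
hypergraph $H'$ has the same families $M_t$ and $M_{2^t}$ as $H$. By
Theorem~\ref{thm:stable}, it has the same winner.

By \eqref{eq:size}, the edges of $H'$ cover at most
$(k+1)!\,(L+1)^k\leq2^{L+1}$ vertices. We delete the other vertices, using
Lemma~\ref{lem:isolated}, and evaluate all positions of the remaining game by
backward induction. This takes time $2^{O(2^L)}$, and $2^{2^L}\leq A(k+a+3)$.
Thus both claims hold with $c=a+3$.\eop

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rounds}}\label{sec:proofs}

Let $c$ be the constant of Theorem~\ref{thm:alg}, and put $c_q=c+1$.

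We begin with Theorem~\ref{thm:main}. A game lasts at most $n$ rounds, so its
game tree can be searched in polynomial space. Together with
Theorem~\ref{thm:hard}, this gives Pspace-completeness and (ii). If
$k\leq\alpha(n)-c_q$, then $k+c<\alpha(n)$, and so $A(k+c)<n$. The algorithm of
Theorem~\ref{thm:alg} then runs in polynomial time, which gives (i).

In Theorem~\ref{thm:rounds}, the upper bound is Theorem~\ref{thm:alg}(i). For
the lower bound, let $\Psi$ be the true sentence with $d=0$, and start with
$N_0=A(k-60)$ blocks. The initial pool consists of their $N_0$ windows. By
Lemma~\ref{lem:realize}, there is a realization of rank at most $k$, with
$N\geq N_0$ blocks. By Theorem~\ref{thm:char}, Waiter wins on it, but she needs
at least $2N-1\geq A(k-60)$ rounds.\eop

\section{Proof of Corollary \ref{cor:pr}}\label{sec:cor}

Suppose that such a function $f$ exists. We may assume that it is
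non-decreasing. The function $h\mapsto f(h+61)$ is primitive recursive, so $A$
eventually exceeds it. Hence, for all large $n$,
\[
f\big(\alpha(n)+60\big)\leq A\big(\alpha(n)-1\big)<n.
\]
The Pspace-complete problem of Theorem~\ref{thm:main}(ii) is then decidable in
polynomial time.\eop

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} leaves undecided a band of ranks of constant width around
$\alpha(n)$. We have not tried to optimize the constant $60$, and we do not know
whether $c_q$ can be taken independent of $q$ there. For small ranks, our
construction says nothing. It would be interesting to find the least $k$ for
which $\tau_1(k)>2^k-1$.

In our hypergraphs, every edge meets the last block, so some vertices have very
large degree. One may ask whether $\WC(q)$ remains hard when any two edges share
at most one vertex, or for the much studied Waiter-Client games played on the
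edges of an input graph. Letting Client point at a constraint would seem to need
a different implementation in those settings.

\end{document}
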